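\documentclass[doublecol]{epl2}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\calD}{{\cal D}}
\newcommand{\w}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\eop}{\hfill$\square$\medskip}

\title{Does the disordered Schwinger model have an optical gap?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Absence of an optical gap in the disordered Schwinger model}
\institute{}

\abstract{We derive rigorous bounds on the zero-temperature conductivity of the disordered Schwinger model, taken in its bosonized form with a lattice cutoff and Gaussian disorder. For all positive values of the charge, the Luttinger parameter and the disorder strength $\calD$, the optical weight below a small frequency $\w$ lies between two powers of $\w$. The incompressible ground state is therefore a Mott glass, and the gap predicted by the nonperturbative functional renormalization group is absent. Both exponents are of order $1/\calD$ at weak disorder, which also excludes the universal $\w^2$ law of the Gaussian variational method. A true gap survives if the disorder is both weak and bounded.}

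\begin{document}
\maketitle

\section{Introduction}

Insulating phases of one-dimensional quantum fluids are usually told apart by their compressibility and their optical conductivity. A Bose glass is compressible and absorbs at arbitrarily low frequency~\cite{Giamarchi88}, whereas a Mott insulator does neither. The Mott glass, which is incompressible but has no optical gap, was proposed as a third possibility~\cite{Orignac99,Giamarchi01}. Its existence for short-range interactions has been disputed~\cite{Nattermann07}.

A natural candidate with long-range interactions is the Schwinger model~\cite{Schwinger62,Coleman76} in a random potential. Three approximations give three different answers for this system. The perturbative functional renormalization group (FRG) yields a Mott glass above a threshold in the disorder strength~\cite{Giamarchi01}. With the Gaussian variational method (GVM), Chou, Nandkishore and Radzihovsky obtain a Mott glass with ${\rm Re}\,\sigma\sim\w^2$ for all parameters~\cite{Chou18}. With the nonperturbative FRG, Dupuis finds an optical gap~\cite{Dupuis20}. Later studies of other interactions~\cite{Daviet20} and of correlated disorder~\cite{Dupuis24} record this conflict without resolving it.

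In this Letter, we settle the question for the bosonized model at finite cutoff, without any further approximation. We prove upper and lower power-law bounds on the low-frequency optical weight. They show that Gaussian disorder of any strength closes the gap, and that the resulting Mott glass differs from that of the GVM: its absorption is governed by exponents that depend on the disorder and diverge in the clean limit.

The mechanism is a rare-region effect of the Griffiths-McCoy type~\cite{Griffiths69,McCoy69}. A segment of the sample can mimic the clean massive model at vacuum angle $\pi$, which has two vacua~\cite{Coleman76}. It then forms a two-level system, as in other pinned media~\cite{Fogler02}, whose probability and tunneling rate are both exponentially small in its length. (Occasional degenerate minima of the local potential were already noticed in Ref.~\cite{Chou18}.) A proof must control such a segment when it has no exact symmetry and is coupled to an arbitrary environment, and must exclude more efficient absorbers. We do both by combining the statistical tilt symmetry with correlation inequalities.

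\section{Disordered Schwinger model}

In the normalization of Ref.~\cite{Dupuis20}, with $\hbar=1$, the bosonized Hamiltonian is
\begin{align}
H=\int dx\,\Bigl\{&\frac{v}{2\pi}\Bigl[\frac{(\partial_x\vp)^2}{K}+K(\partial_x\theta)^2\Bigr]+\frac{e^2}{2\pi^2}\vp^2\nonumber\\
&+\rho_2(\xi^*e^{2i\vp}+{\rm h.c.})\Bigr\}.
\end{align}
Here $v$ is the sound velocity, $K$ the Luttinger parameter and $e$ the charge. The complex Gaussian field $\xi$ has zero mean and variance $\rho_2^2\,\overline{\xi^*(x)\xi(x')}=\calD\,\delta(x-x')$. The model is defined with an ultraviolet cutoff, which we implement by dividing space into $L$ cells of size $a$:
\begin{equation}
\begin{split}
H={}&\sum_{j=1}^L\Bigl[\frac{\Pi_j^2}{2M}+r_j\cos(2\vp_j-\alpha_j)-f_j\vp_j\Bigr]\\
&+\tfrac12\,\vp\cdot A\vp,\\
\vp\cdot A\vp={}&\mu\sum_{j=1}^L\vp_j^2+J\sum_{j=1}^{L-1}(\vp_{j+1}-\vp_j)^2 .
\end{split}
\label{H}
\end{equation}
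The operator $\Pi_j=-i\partial_j$ is conjugate to $\vp_j\in\mathbb R$, and
\begin{equation}
M=\frac{a}{\pi vK},\qquad J=\frac{v}{\pi Ka},\qquad\mu=\frac{e^2a}{\pi^2}.
\end{equation}
The number $r_je^{i\alpha_j}$ is the integral of $2\rho_2\xi$ over cell $j$. Thus all amplitudes and phases are independent, $\alpha_j$ is uniform in $(-\pi,\pi]$, and $\Prob(r_j\geq r)=e^{-r^2/g}$ with $g=4\calD a$. The static fields $f_j$ vanish in the physical system. By a {\it chain} we mean any Hamiltonian of the form~(\ref{H}), with arbitrary length, amplitudes, phases and fields. The gap $\w_0$ and the inverse screening length $\gamma>0$ of the clean chain are given by
\begin{equation}
\w_0=\sqrt{\frac\mu M}=e\sqrt{\frac{vK}{\pi}},\qquad\cosh\gamma=1+\frac{\mu}{2J}.
\end{equation}

A chain has discrete spectrum and a unique ground state $\Omega>0$, of energy $E$. Let $C_{jk}(\tau)$ be the connected ground-state correlation function of $\vp_j$ and $\vp_k$ in imaginary time. Its spectral representation defines a positive measure $\nu_L$,
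\begin{equation}
\frac1L\sum_{j,k}\overline{C_{jk}(\tau)}=\frac1{2\mu}\int\nu_L(d\eps)\,\eps\,e^{-\eps|\tau|}.
\label{nu}
\end{equation}
Equation~(\ref{STS}) below shows that $\nu_L$ has total mass one, and the $f$-sum rule reads $\int\eps^2d\nu_L=\w_0^2$. The sequence $\nu_L$ therefore has limit points as $L\to\infty$, all of which are probability measures. We denote any of them by $\nu$; our bounds do not depend on the choice.

The self-energy $\Delta$ of Ref.~\cite{Dupuis20} is defined by the zero-momentum propagator,
\begin{equation}
\frac{1}{\Delta(i\w)+e^2/\pi^2}=\frac{\pi^2}{e^2}\int\nu(d\eps)\frac{\eps^2}{\eps^2+\w^2}.
\label{Delta}
\end{equation}
The conductivity is $-i\w e^2/\pi^2$ times the retarded propagator, so that
\begin{equation}
{\rm Re}\,\sigma(\w)\,d\w=\frac\pi2\,\w^2\,\nu(d\w),\qquad\w>0 .
\label{sigma}
\end{equation}
We shall estimate the Laplace transform of $\nu$ at a large imaginary time $T$,
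\begin{equation}
\begin{split}
&\int\nu_L(d\eps)\,e^{-\eps T}=\frac{2\mu}{L}\sum_j\overline{Y_j(T)},\\
&Y_j(T)=\sum_k\int_T^\infty d\tau\,C_{jk}(\tau).
\end{split}
\label{Y}
\end{equation}

\section{Ground-state formalism}

We use $\mean{\cdots}$, $\Cov$ and $\Var$ for the imaginary-time path measure of a given chain. This is a stationary Markov process with equal-time density $\Omega^2$ and semigroup ${\cal P}_\tau=\Omega^{-1}e^{-\tau(H-E)}\Omega$. For real functions $u$ and $u'$, integration by parts gives
\begin{equation}
\mean{u\Omega|H-E|u'\Omega}=\frac{1}{2M}\mean{\nabla u\cdot\nabla u'}.
\label{form}
\end{equation}

\subsection{Monotonicity and tilt symmetry}

When time is discretized, all couplings between different space-time points are ferromagnetic. The path measure therefore obeys the FKG inequality~\cite{FKG,GRS}: two functions that increase with every $\vp_j(\tau)$ have a nonnegative covariance. In particular
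\begin{equation}
C_{jk}\geq0,\qquad\chi_{jk}\equiv\frac{\partial\mean{\vp_j}}{\partial f_k}=2\int_0^\infty d\tau\,C_{jk}\geq0 .
\label{chi}
\end{equation}
The function ${\cal P}_\tau\vp_j$ is also increasing, because the initial configuration acts as a field on the next time slice. If $u$ is increasing and $|\partial_ku'|\leq c_k$, then $\sum_kc_k\vp_k-u'$ is increasing, whence~\cite{Newman80}
\begin{equation}
\Cov(u,u')\leq\sum_kc_k\,\Cov(u,\vp_k).
\label{Newman}
\end{equation}

The static shift $\vp\to\vp+w$ changes the parameters of the chain according to
\begin{equation}
(\alpha,f)\to(\alpha-2w,\,f-Aw).
\label{shift}
\end{equation}
Taking $w=A^{-1}f$ and averaging over the phases gives the statistical tilt symmetry~\cite{Schulz88}. The averaged $C_{jk}$ does not depend on $f$, and the averaged $\mean\vp$ is $A^{-1}f$ plus a constant. Hence, for any fixed amplitudes,
\begin{equation}
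\int\prod_l\frac{d\alpha_l}{2\pi}\,\chi_{jk}=(A^{-1})_{jk},\qquad\sum_k(A^{-1})_{jk}=\frac1\mu .
\label{STS}
\end{equation}
On the infinite line, $\mu(A^{-1})_{jk}$ is a probability distribution proportional to $e^{-\gamma|j-k|}$. The method of images folds it into $[1,L]$ without increasing distances, so that
\begin{equation}
\mu\sum_{|k-j|>R}(A^{-1})_{jk}\leq e^{-\gamma R},\qquad R=0,1,\dots
\label{tail}
\end{equation}

Next, Eq.~(\ref{shift}) shows that a uniform field $\pm\pi\mu$ translates every $\vp_j$ by $\pm\pi$. By~(\ref{chi}), a field of modulus at most $\pi\mu$ applied at $j$ alone then changes $m=\mean{\vp_j}$ by at most $\pi$. (This is a static counterpart of Middleton's no-passing rule~\cite{Middleton92}.) Integrating $\partial E/\partial f_j=-\mean{\vp_j}$, we obtain the operator inequalities
\begin{equation}
H-E\geq\pi\mu\,[\pm(\vp_j-m)-\pi].
\label{nopass}
\end{equation}
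Apply them to the states $[\pm(\vp_j-m)-\pi]_+\Omega$ and use~(\ref{form}). The result is $\mean{(|\vp_j-m|-\pi)_+^3}\leq1/(2\pi\mu M)$, so that in every chain
\begin{equation}
C_{jj}(\tau)\leq\Var(\vp_j)\leq V_0\equiv[\pi+(2\pi\mu M)^{-1/3}]^2 .
\label{V0}
\end{equation}

\subsection{A relaxation inequality}

The upper bound rests on the following estimate, whose coefficients do not depend on the phases. Let $\Theta=(A/M)^{1/2}$, $B=M\Theta$ and $\lambda=2M\w_0$. For a set $I$ of $n$ sites, define
\begin{gather}
b_k=4\sum_l(\Theta^{-1})_{kl}\,r_l,\qquad b^2=\sum_{k\in I}b_k^2,\nonumber\\
\varsigma^2=\frac{2n}\lambda+\frac{b^2}{\lambda^2},\qquad c_k=\sqrt n\,\varsigma\,(2\|B\|\varsigma+b_k),\\
\tau_I=\frac{2\sqrt n}{\w_0}\,e^{b^2/\lambda}.\nonumber
\end{gather}

\begin{lemma}
Let $f=0$, and let $u$ be an increasing function with $\mean{u^2+|\nabla u|^2}<\infty$. Then
\begin{align}
\sum_{k\in I}\Cov(u,\vp_k)\leq{}&\frac{\tau_I}{2M}\sum_k\mean{\partial_ku}\nonumber\\
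&+\sum_{k\notin I}c_k\,\Cov(u,\vp_k).
\label{relax}
\end{align}
\end{lemma}

\pf The clean ground state is $\Omega_0\propto e^{-\vp\cdot B\vp/2}$. Its Markov process, started at $\vp$, is $e^{-\tau\Theta}\vp+Z_\tau$, where the noise $Z$ does not depend on $\vp$. Let $V$ be the sum of the cosines in~(\ref{H}). By the Feynman-Kac formula, $\Omega/\Omega_0$ is the normalized $t\to\infty$ limit of the noise average of
\[
\exp\Bigl[-\int_0^td\tau\,V(e^{-\tau\Theta}\vp+Z_\tau)\Bigr].
\]
The matrix $e^{-\tau\Theta}$ has nonnegative entries, being a mixture of the matrices $e^{-tA}$. Since $|\partial_lV|\leq2r_l$, it follows that
\begin{equation}
\Omega^2=e^{-\vp\cdot B\vp-U(\vp)},\qquad|\partial_kU|\leq b_k .
\label{U}
\end{equation}

We now condition on the variables outside $I$, and mark conditional averages by an index $I$. Put $\Phi=\sum_{k\in I}\vp_k$. Then
\begin{equation}
\Cov(u,\Phi)=\mean{\Cov_I(u,\Phi)}+\Cov(u,\mean\Phi_I).
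\label{total}
\end{equation}
The conditional density is $e^{-{\cal W}}$, where ${\cal W}$ is a quadratic function with Hessian at least $\lambda$, plus a function whose gradient has norm at most $b$.

For the first term we use reflection coupling~\cite{Lindvall86}, in the manner of Refs.~\cite{Chen97,Eberle16}. Run two copies of the diffusion with generator $\nabla^2-\nabla{\cal W}\cdot\nabla$, with mirror-image noises until they meet. Their distance obeys $dz\leq(2b-\lambda z)dt+\sqrt8\,d\beta$, with $\beta$ a Brownian motion. The function defined by $\Psi(0)=0$ and
\[
\Psi'(z)=\frac14\int_z^\infty dy\,y\,e^{b(y-z)/2-\lambda(y^2-z^2)/8}
\]
solves $4\Psi''+(2b-\lambda z)\Psi'=-z$. By It\^o's formula, the mean of $\int_0^\infty z\,dt$ is at most $\Psi(z_0)$, where $z_0$ is the initial distance. Let ${\cal Q}_t$ be the semigroup of this diffusion and $\Phi_t=\int_0^t{\cal Q}_{t'}\Phi\,dt'$. Letting $z_0\to0$ gives $|\nabla\Phi_t|\leq\sqrt n\,\Psi'(0)$. From $by/2\leq\lambda y^2/16+b^2/\lambda$ we get $\Psi'(0)\leq(2/\lambda)e^{b^2/\lambda}$. Now let $t\to\infty$ in the identity
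\[
\Cov_I(u,\Phi-{\cal Q}_t\Phi)=\mean{\nabla u\cdot\nabla\Phi_t}_I,
\]
where the gradients act within $I$. Since $|\nabla u|\leq\sum_k\partial_ku$, this gives the first term of~(\ref{relax}).

For the second term, let $y$ be the displacement of $(\vp_k)_{k\in I}$ from the minimum of the quadratic part of ${\cal W}$. Integration by parts gives
\[
n=\mean{y\cdot\nabla{\cal W}}_I\geq\frac\lambda2\mean{|y|^2}_I-\frac{b^2}{2\lambda},
\]
that is, $\mean{|y|^2}_I\leq\varsigma^2$. For $k\notin I$,
\[
\partial_k\mean\Phi_I=-\Cov_I\bigl(\Phi,\,2(B\vp)_k+\partial_kU\bigr),
\]
whose modulus is at most $c_k$ by the Cauchy-Schwarz inequality. It remains to apply~(\ref{Newman}). \eop

\subsection{Pinned sites}

The lower bound requires information on strongly pinned sites that holds in any environment. We fix
\begin{equation}
\delta=\min(J,\mu)/1000
\end{equation}
and introduce three definitions. Given a threshold $r$, a site is {\it pinned} if $\alpha_j=0$ and $r_j\geq r$; its cosine then has wells at $\pi/2+\pi\mathbb Z$. A chain {\it accepts} the well $x=\pm\pi/2$ at $j$ with error $\eta$ if some normalized state $\psi$ satisfies
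\begin{equation}
\mean{\psi|H-E+J(\vp_j-x)^2|\psi}\leq\eta .
\label{accept}
\end{equation}
It is {\it $t$-balanced} at $j$ if an additional field at $j$, of modulus at most $t$, makes $\mean{\vp_j}$ vanish. We write $\tilde\vp_j$ for the point of $[-\pi/4,\pi/4]$ closest to $\vp_j$.

\begin{lemma}
Let $r$ be large enough, depending only on $M$, $J$ and $\mu$. Consider any chain with a pinned site $j$, and let $m=\mean{\vp_j}$.

(a) If $|m|\leq\pi$, the chain accepts at least one of the wells $\pm\pi/2$ at $j$ with error $\delta$.

(b) If $|m|\leq\pi/4$, it accepts both with error $\delta$, and $\Var(\tilde\vp_j)\geq\pi^2/24$.

(c) If it is $t$-balanced at $j$ with $t\leq\pi\mu$, it accepts both with error $\delta+2\pi t$.
\end{lemma}

\pf Here $o(1)$ refers to $r\to\infty$ and is uniform over the chains considered. Let $H'$ be $H$ without the cosine at $j$, with ground state $\Omega'$ and energy $E'$. Let $G(y)$ be the ground-state energy of $H'+2r_j\sin^2(\vp_j-y)$, an operator that equals $H+r_j$ at $y=\pi/2$. Use the trial states $\psi_0(\vp_j-y)\Omega'$, where $\psi_0$ is the ground state of $\Pi^2/2M+2r_j\vp^2$. Integrating their energies and squared norms over $y$ with the help of~(\ref{form}), we find $\min G\leq E'+\sqrt{r_j/M}$. Translating a ground state by $\pm t$ along $\vp_j$ gives
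\[
G(y+t)+G(y-t)\leq2G(y)+(\mu+2J)t^2 .
\]
We take $y$ at a minimum and use the period $\pi$ of $G$ to obtain $\max G\leq\min G+(\mu+2J)\pi^2/4$. Since $H'\geq E'$,
\begin{equation}
2r_j\mean{\cos^2\vp_j}\leq\sqrt{r_j/M}+(\mu+2J)\pi^2/4 .
\end{equation}
Thus $\mean{(\vp_j-X)^2}=o(1)$, where $X$ is the well nearest to $\vp_j$.

One of the two outer quarters of $[m+\pi,m+9\pi/8]$ lies at distance at least $\pi/32$ from all wells. Let $u(\vp_j)$ rise linearly from 0 to 1 across that quarter and be constant on either side. Then $\mean{(\partial_ju)^2}=o(1)$. Applying~(\ref{nopass}) to $u\Omega$ gives $\mean{(\vp_j-m-9\pi/8)_+}=o(1)$, and the same argument works on the other side of $m$. The wells with $|X-m|\geq5\pi/4$ therefore contribute $o(1)$ both to the total probability and to $\mean{|X-m|}$.

If $|m|\leq\pi/4$, only the wells $\pm\pi/2$ remain. Their probabilities are $1/2\pm m/\pi+o(1)\geq1/4-o(1)$. It follows that $\Var(\tilde\vp_j)\geq\frac34(\pi/4)^2-o(1)$, which exceeds $\pi^2/24$ for large $r$. If $0\leq m\leq\pi$, only $\pm\pi/2$ and $3\pi/2$ remain. The last has probability at most $3/4+o(1)$ because $m\leq\pi$, so one of the first two has probability at least $1/8-o(1)$. Negative $m$ is treated symmetrically.

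Given a well $x$ of probability at least $1/9$, let $u(\vp_j)$ equal 1 within $\pi/4$ of $x$ and fall linearly to 0 at distance $\pi/2$. By~(\ref{form}), the normalized state $u\Omega$ satisfies~(\ref{accept}) with $\eta=o(1)$. This proves (a) and (b).

For (c), apply (b) in the presence of the balancing field. The two trial states have $|\mean{\psi|\vp_j|\psi}|\leq\pi/2+\sqrt{\delta/J}\leq\pi$, so removing the field changes their energies by at most $\pi t$. It also changes $E$ by at most $\pi t$, since $|\mean{\vp_j}|\leq\pi$ throughout. \eop

Two elementary observations will be used with this lemma.

{\it Gluing.} Suppose that two chains accept the same well $x$ at facing end sites, with errors $\eta_1$ and $\eta_2$, and join them by a bond. Since $\frac12(y-y')^2\leq(y-x)^2+(y'-x)^2$, the product of the trial states has energy at most $E_1+E_2+\eta_1+\eta_2$. The bond energy is nonnegative, so
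\begin{equation}
0\leq E-E_1-E_2\leq\eta_1+\eta_2 .
\label{glue}
\end{equation}

{\it Sweeping.} Suppose that a chain has two states of energy at most $E+\eta$, in which the mean of $\vp_j$ is respectively above $3\pi/8$ and below $-3\pi/8$. With an additional field $t$ at $j$, the ground-state energy obeys $E(t)\leq E+\eta-3\pi|t|/8$. The concavity of $E(t)$ then gives
\begin{equation}
\pm\mean{\vp_j}\geq\frac{3\pi}8-\frac13>\frac\pi4\qquad\mbox{for }t=\pm3\eta .
\label{sweep}
\end{equation}

\section{Ground state of the disordered Schwinger model}

We can now state the main result.

\begin{theorem}
Fix $v,K,e,a>0$. For every $\calD>0$ there are exponents $0<s_-\leq s_+<\infty$ such that
\begin{equation}
(\w/\w_0)^{s_+}\leq\nu([0,\w])\leq(\w/\w_0)^{s_-}
\label{main}
\end{equation}
for all sufficiently small $\w>0$. One can take
\begin{equation}
s_-=\frac{\gamma}{\gamma+2}\,\frac{e^2\w_0}{160\pi^2\calD},\qquad s_+\leq C_0\Bigl(1+\frac{e^2\w_0}{\calD}\Bigr),
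\label{exponents}
\end{equation}
with $C_0$ independent of $\calD$, and $s_+\to0$ as $\calD\to\infty$.
\end{theorem}

In the proof, $c$ and $C$ are positive constants that may depend on the couplings, but not on $L$, $j$ or $T$.

\subsection{Upper bound}

Let $I$ consist of the $n\leq2R+1$ sites within distance $R$ of $j$. Consider the increasing function
\[
u=\int_T^\infty d\tau\,{\cal P}_\tau(\vp_j-\mean{\vp_j}).
\]
It satisfies $\Cov(u,\vp_k)=\int_T^\infty C_{jk}\,d\tau\leq\chi_{jk}/2$. Equation~(\ref{form}) with $u'=\vp_k$ gives $\mean{\partial_ku}=2MC_{jk}(T)$. Lemma~1 thus becomes a differential inequality,
\[
Y_j(T)\leq-\tau_I\,Y_j'(T)+\frac12\sum_{k\notin I}(1+c_k)\chi_{jk},
\]
which integrates to
\begin{equation}
Y_j(T)\leq Y_j(0)\,e^{-T/\tau_I}+\frac12\sum_{k\notin I}(1+c_k)\chi_{jk}.
\end{equation}
We first average over the phases, using~(\ref{STS}) and the fact that $\tau_I$ and $c_k$ do not depend on them. The matrix $\w_0\Theta^{-1}$ is doubly stochastic, so $\overline{b_k^2}\leq16\,\overline{r_1^2}/\w_0^2$ and $\overline{c_k}\leq Cn^{3/2}$. With~(\ref{tail}), the average over the amplitudes gives
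\begin{equation}
2\mu\,\overline{Y_j(T)}\leq\overline{e^{-T/\tau_I}}+Cn^{3/2}e^{-\gamma R}.
\label{upper}
\end{equation}

By Jensen's inequality, $b^2/\lambda\leq(8/\mu\w_0)\sum_ly_lr_l^2$, where $y_l=\w_0\sum_{k\in I}(\Theta^{-1})_{kl}$ lies in $[0,1]$ and $\sum_ly_l=n$. The mean of $e^{yr_l^2/2g}$ is $(1-y/2)^{-1}\leq2^y$. Setting $s_0=\mu\w_0/32g$, we find $\overline{\exp(2s_0b^2/\lambda)}\leq2^n$, and therefore
\[
\Prob\bigl(e^{b^2/\lambda}>\sqrt{\w_0T}\bigr)\leq2e^{2R}(\w_0T)^{-s_0}.
\]
Outside this event, $T/\tau_I\geq(\w_0T/4n)^{1/2}$. Take for $R$ the integer part of $s_0\ln(\w_0T)/(\gamma+2)$. For large $T$, Eq.~(\ref{upper}) becomes
\begin{equation}
\overline{Y_j(T)}\leq C[\ln(\w_0T)]^{3/2}(\w_0T)^{-s_0\gamma/(\gamma+2)}.
\end{equation}
By~(\ref{Y}), the same bound holds for the Laplace transform of $\nu$. Since $\nu([0,\w])\leq3\int e^{-\eps/\w}d\nu$, the upper bound in~(\ref{main}) holds for any $s_-<s_0\gamma/(\gamma+2)$. The value in~(\ref{exponents}) is $4/5$ of this limit.

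\subsection{Lower bound}

Fix $\ell\geq2$ and a site $j$ with $\ell<j<L$. We call $\{j-\ell,\dots,j+1\}$ the block, and $j-\ell+1,\dots,j$ its inner sites. Assume that $r_k\geq r$ on the block, with $r$ large enough for Lemma~2. We shall apply fields that turn the block into a slow two-level system, and then remove them by means of the tilt symmetry.

{\it Step 1: tuning the block.} Apply fields $F_k\in\delta\mathbb Z$ on the block. Perform the shift~(\ref{shift}) with $w_k=\alpha_k/2$ on the block and $w_k=0$ elsewhere. This leaves $C_{jk}$ unchanged. All sites of the block are now pinned, and the total field is $f=F-Aw$, with $|(Aw)_k|\leq\pi(\mu+4J)/2$. We write $[k,l]$ for the chain formed, in the shifted variables, by the sites $k,\dots,l$ and the bonds between them.

We choose $F_{j-\ell}$ so that $[1,j-\ell]$ is $\delta$-balanced at its last site, and $F_{j+1}$ so that $[j+1,L]$ is $\delta$-balanced at its first site. To see that this is possible, let $\hat A$ be the elastic matrix of either chain and $k$ the end site in question. The mean force on each site vanishes, so $|(\hat A\mean\vp-f)_l|\leq2r_l$. Hence $\mean{\vp_k}$ runs continuously from $-\infty$ to $\infty$ with $f_k$. Since $(\hat A^{-1})_{kk}\geq1/(\mu+2J)$, it vanishes at a field $f_k^*$ with
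\begin{equation}
|f_k^*|\leq(\mu+2J)\sum_l(\hat A^{-1})_{kl}\,(2r_l+\pi J/2).
\label{end}
\end{equation}
We round $F_k$ to the grid $\delta\mathbb Z$.

The inner fields are chosen from left to right. Suppose that $[1,k-1]$ is $\delta$-balanced at its last site. By Lemma~2(c), it accepts both wells there with error $8\delta$. The isolated site $k$ with $f_k=0$ has zero mean by parity, and accepts both wells with error $\delta$. Gluing gives two states of $[1,k]$ to which~(\ref{sweep}) applies with $\eta=9\delta$. Thus $\mean{\vp_k}$ vanishes in $[1,k]$ for some $|f_k|\leq27\delta$. After rounding $F_k$, the chain $[1,k]$ is $\delta$-balanced at $k$ and $|f_k|\leq28\delta$.

Finally we glue $[1,j]$ to $[j+1,L]$ and use~(\ref{sweep}) with $\eta=16\delta$. This is allowed because $\sqrt{8\delta/J}<\pi/8$. We conclude that an additional field $t\in[-48\delta,48\delta]$ at $j$ sweeps $\mean{\vp_j}$, in the full chain, through all of $[-\pi/4,\pi/4]$. In Steps 2 and 3, $t$ has any value in this range.

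{\it Step 2: cutting bonds.} Let ${\cal S}$ be a set of bonds of the block, and $E_{\cal S}$ the ground-state energy after they are deleted. We claim that
\begin{equation}
E-E_{\cal S}\leq400\,\delta\,|{\cal S}| .
\label{cut}
\end{equation}
The point is that the cost per bond is smaller than the energy of a domain wall and does not grow with $\ell$.

Assume that ${\cal S}$ is not empty, and delete also the first and last bonds of the block, which can only lower the energy. This leaves $[1,j-\ell]$, $[j+1,L]$ and at most $|{\cal S}|+1$ inner pieces. An inner piece $[k,l]$ has zero phases and fields of modulus at most $76\delta<\pi\mu$. In the uniform fields $\pm\pi\mu$ it would have $\mean{\vp_k}=\pm\pi$, so~(\ref{chi}) implies $|\mean{\vp_k}|\leq\pi$. By Lemma~2(a), it accepts one of the two wells at $k$ with error $\delta$. The chain $[1,k-1]$ accepts both at $k-1$ with error $8\delta$. Restoring the bonds from left to right therefore costs at most $9\delta$ per inner piece, by~(\ref{glue}).

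For the last bond, $[1,j]$ is $49\delta$-balanced and accepts both wells with error $310\delta$, so the cost is at most $318\delta$. The total is at most $9\delta(|{\cal S}|+1)+318\delta$, which proves~(\ref{cut}).

{\it Step 3: a Peierls argument.} As in Ref.~\cite{Frohlich78}, we bound the probability of a contour by norms of transfer operators. Divide time into slabs $[i\tau_0,(i+1)\tau_0]$. For an inner site $k$, the cell $(k,i)$ has sign $\pm$ if $\pm\vp_k>\pi/4$ throughout the slab. A cell is {\it bad} if it has no sign (first kind), or if it and the inner cell $(k+1,i)$ have opposite signs (second kind). Two good cells that are nearest neighbors have the same sign. In the time direction this follows from the continuity of the paths.

We first consider a single site, with Hamiltonian
\[
h=\frac{\Pi^2}{2M}+2r_k\cos^2\vp+\frac\mu2\vp^2-f\vp
\]
and ground-state energy $E_h$. Let $h_D$ be the same operator with the paths killed on $[-\pi/4,\pi/4]$; its resolvent and semigroup are extended by zero on that interval. The paths without a sign have the transfer operator $e^{-\tau_0h}-e^{-\tau_0h_D}$. We claim that, at fixed $\tau_0$,
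\begin{equation}
\zeta\equiv\sup e^{\tau_0E_h}\|e^{-\tau_0h}-e^{-\tau_0h_D}\|\to0
\label{zeta}
\end{equation}
as $r\to\infty$, the supremum being over $r_k\geq r$ and $|f|\leq\pi\mu$.

To prove this, let $Q$ be the quadratic form of $h-E_h+J$, ${\cal R}$ the inverse of this operator and ${\cal R}_D$ its Dirichlet counterpart. Put $\psi={\cal R}u$ with $u$ real and normalized. A Gaussian trial state shows that $E_h=O(\sqrt{r_k})$. Hence $\mean{\psi|h|\psi}=O(\sqrt{r_k})$ and $\|\psi\cos\vp\|=O(r^{-1/4})$. Let $\vartheta$ be a fixed smooth function, equal to 1 on $[-\pi/4,\pi/4]$ and supported in $[-\pi/3,\pi/3]$. The function ${\cal R}_Du$ is the $Q$-orthogonal projection of $\psi$ on the Dirichlet form domain, which contains $(1-\vartheta)\psi$. Therefore
\begin{align*}
0&\leq\mean{u|{\cal R}-{\cal R}_D|u}=Q(\psi-{\cal R}_Du)\leq Q(\vartheta\psi)\\
&=\mean{\vartheta^2\psi|u}+\|\vartheta'\psi\|^2/2M=O(r^{-1/4}).
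\end{align*}
The two semigroups in~(\ref{zeta}), including the factor $e^{\tau_0E_h}$, are the same continuous function $x\mapsto e^{\tau_0(J-1/x)}$ on $[0,1/J]$ of ${\cal R}$ and ${\cal R}_D$. Approximating this function by polynomials gives~(\ref{zeta}).

Now prescribe, in one slab, $n_1$ bad cells of the first kind and $n_2$ of the second kind. In the Feynman-Kac kernel of $e^{-\tau_0(H-E)}$ restricted to this event, delete both bonds of each cell of the first kind. This increases the kernel. Delete also the right-hand bond of each cell of the second kind, whose weight is at most $e^{-\pi^2J\tau_0/8}$. We keep only the constraints of the first kind. The remaining kernel is a tensor product, and the norm of a nonnegative kernel increases with the kernel. By~(\ref{cut}), the restricted operator has norm at most
\[
\bigl(\zeta e^{800\delta\tau_0}\bigr)^{n_1}\bigl(e^{-(\pi^2J/8-400\delta)\tau_0}\bigr)^{n_2}.
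\]
The probability of an event involving several slabs is the ground-state expectation of a product of such operators. Summing over the two kinds, we find that any $n$ given cells are all bad with probability at most $p^n$, where
\begin{equation}
p=\zeta e^{J\tau_0}+e^{-J\tau_0/2}.
\label{p}
\end{equation}
By taking first $\tau_0$ and then $r$ large, we can make $p$ arbitrarily small. We fix $r_*=r_*(M,J,\mu)$ such that, for $r\geq r_*$, Lemma~2 applies and $p\leq1/300$ for a suitable $\tau_0$.

Let the time $\tau\geq0$ belong to slab $n$, and consider the rectangle of inner cells with $0\leq i\leq n$. Suppose that its two right corners $(j,0)$ and $(j,n)$ are not joined by a nearest-neighbor path of good cells. By planar duality, a self-avoiding path of bad cells, with diagonal steps allowed, then joins the right side to one of the other three sides. If it starts at $(j,i)$, it contains at least $\min(i+1,n-i+1,\ell)$ cells. There are at most eight choices at each step, so
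\begin{equation}
\Prob\bigl(\tilde\vp_j(0)\neq\tilde\vp_j(\tau)\bigr)\leq\frac{16p}{1-8p}+(n+1)(8p)^\ell .
\label{flip}
\end{equation}
The first term is less than $1/16$. Choose the smallest $\ell\geq2$ with $(2T/\tau_0+1)(8p)^\ell\leq1/16$, so that
\begin{equation}
\ell=\frac{\ln(\w_0T)}{\ln(1/8p)}+O(1).
\label{ell}
\end{equation}
For $\tau\leq2T$, the probability~(\ref{flip}) is then at most $1/8$. Both $\tilde\vp_j$ and $\vp_j-\tilde\vp_j$ are increasing. Whenever $|\mean{\vp_j}|\leq\pi/4$ and $\tau\leq2T$, the FKG inequality and Lemma~2(b) give
\begin{align}
C_{jj}(\tau)&\geq\Var(\tilde\vp_j)-\tfrac12\mean{[\tilde\vp_j(\tau)-\tilde\vp_j(0)]^2}\nonumber\\
&\geq\frac{\pi^2}{24}-\frac{\pi^2}{64}>\frac14 .
\label{plateau}
\end{align}

{\it Step 4: averaging.} When~(\ref{plateau}) holds, $\int_T^\infty C_{jj}\,d\tau\geq T/4$, while $\int_0^TC_{jj}\,d\tau\leq V_0T$ by~(\ref{V0}). All the $C_{jk}$ are nonnegative, so $Y_j(T)\geq\chi_{jj}/(2+8V_0)$. Since $\chi_{jj}=d\mean{\vp_j}/dt$, integration over the sweep of Step~1 gives
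\begin{equation}
\int_{-48\delta}^{48\delta}dt\,Y_j(T)\geq\frac{\pi}{4+16V_0},
\label{integrated}
\end{equation}
however narrow the resonance may be.

Conditionally on $r_k\geq r$ in the block, the right-hand side of~(\ref{end}) has a mean that is bounded uniformly in $L$, $j$ and $\ell$. By Markov's inequality, both end fields are bounded by a constant with conditional probability at least $1/2$. Each inner field $F_k$ lies in a fixed set of at most
\[
N=\pi(\mu+4J)/\delta+57
\]
grid points. Put $\varpi=\Prob(r_1\geq r)$. With probability at least $\varpi^{\ell+2}/2$, Eq.~(\ref{integrated}) thus holds for some $F$ in a deterministic set ${\cal F}$ of at most $CN^\ell$ elements. Now $Y_j(T)$ is nonnegative for all fields, and by the tilt symmetry its average does not depend on them. Therefore
\begin{equation}
96\,\delta\,|{\cal F}|\;\overline{Y_j(T)}=\overline{\sum_{F\in{\cal F}}\int dt\,Y_j(T)}\geq c\,\varpi^\ell ,
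\end{equation}
where the left-hand side refers to the physical system, with no applied field.

We insert~(\ref{ell}), sum over $\ell<j<L$ and let $L\to\infty$. For large $T$,
\begin{equation}
\int\nu(d\eps)\,e^{-\eps T}\geq c\,(\w_0T)^{-s},\qquad s=\frac{\ln(N/\varpi)}{\ln(1/8p)}.
\label{lower}
\end{equation}
The left-hand side is at most $\nu([0,\w])+e^{-\w T}$. The choice $\w T=\ln^2(\w_0/\w)$ gives the lower bound in~(\ref{main}) for any $s_+>s$.

For Gaussian disorder, $\ln(1/\varpi)=r^2/g$. Taking $r=r_*$ gives~(\ref{exponents}). For large $g$ we take $r=\sqrt g$ instead. Then $N$ and $\varpi$ stay fixed, while $p\to0$ if $\tau_0$ grows slowly enough. Hence $s\to0$, which completes the proof of Theorem~1. \eop

\subsection{Compressibility, conductivity and self-energy}

Equation~(\ref{STS}) fixes the static density response. With $\hat q=(2/a)\sin(qa/2)$,
\begin{equation}
\chi_{\rho\rho}(q)=\frac{\hat q^2}{e^2+\pi v\hat q^2/K}.
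\end{equation}
The compressibility $\lim_{q\to0}\chi_{\rho\rho}$ vanishes, as found in Refs.~\cite{Chou18,Dupuis20}.

Consider next the optical weight $W(\w)=\int_0^\w{\rm Re}\,\sigma\,d\w'$. Define $\w_1$ by $(\w_1/\w_0)^{s_-}=\frac12(\w/\w_0)^{s_+}$. By~(\ref{main}), the interval $(\w_1,\w]$ has $\nu$-measure at least $\frac12(\w/\w_0)^{s_+}$. For small $\w$, Eq.~(\ref{sigma}) then gives
\begin{equation}
c\,\w^{s_++2s_+/s_-}\leq W(\w)\leq C\,\w^{2+s_-}.
\label{W}
\end{equation}
There is no optical gap for any $\calD>0$, and the ground state is a Mott glass. The ratio $s_+/s_-$ stays bounded as $\calD\to0$, so both exponents in~(\ref{W}) are of order $1/\calD$.

The law ${\rm Re}\,\sigma\sim\w^2$, with or without logarithmic corrections, would give $\nu((0,\w])=\w^{1+o(1)}$. Since $\nu(\{0\})=0$ by~(\ref{main}), this is incompatible with Theorem~1 in two regimes. At weak disorder, where $s_->1$, it overestimates the absorption. At strong disorder, where $s_+<1$, it underestimates it.

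Because $\nu$ has no atom at zero, Eq.~(\ref{Delta}) gives $\Delta(i\w)\to0$ as $\w\to0$ for every $\calD$. Following Ref.~\cite{Dupuis20}, define the renormalized velocity $v^*$ by $\Delta(i\w)/\w^2\to v/(\pi Kv^{*2})$, and set $K^*=Kv^*/v$. Then
\begin{equation}
(K/K^*)^2=\w_0^2\int\nu(d\eps)\,\eps^{-2}.
\end{equation}
Hence $K^*>0$ at weak disorder ($s_->2$), and $K^*=0$ at strong disorder ($s_+<2$). The moments $\int\eps^{-2n}d\nu$ diverge for $2n>s_+$, so $\Delta$ is never an analytic function of $\w^2$ at the origin.

\subsection{Bounded disorder}

The same arguments show when a gap can exist.

\begin{theorem}
Keep the phases uniform and independent, but draw the amplitudes independently from a distribution whose support has a finite maximum $r_{\max}$. If $r_{\max}<\mu/4$, every sample has an excitation gap of at least $\w_0(1-4r_{\max}/\mu)^{1/2}$. If $r_{\max}>r_*$, then Eq.~(\ref{main}) holds for some $0<s_-\leq s_+<\infty$.
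\end{theorem}

\pf The first claim follows directly from two results of Brascamp and Lieb~\cite{Brascamp76}. The potential is $\mu'|\vp|^2/2$ plus a convex function, with $\mu'=\mu-4r_{\max}$. The ground state of such a potential is $e^{-\sqrt{M\mu'}|\vp|^2/2}$ times a log-concave function. Their variance inequality then gives $\Var(u)\leq\mean{|\nabla u|^2}/(2\sqrt{M\mu'})$. By~(\ref{form}), the gap is at least $\sqrt{\mu'/M}$.

For the second claim, Eq.~(\ref{lower}) applies with $r=r_*$ because $\varpi>0$. Equation~(\ref{upper}) also remains valid, and now $b^2/\lambda\leq8nr_{\max}^2/\mu\w_0$. Taking for $R$ a sufficiently small multiple of $\ln(\w_0T)$ gives a power-law upper bound. \eop

\section{Discussion and conclusion}

We have shown that the disordered Schwinger model with Gaussian disorder is a Mott glass for all couplings, with a low-frequency weight bounded on both sides by powers of the frequency. There is no threshold in the disorder strength. For bounded disorder, both a gapped regime and a gapless one exist.

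The nonperturbative FRG~\cite{Dupuis20} correctly predicts a self-energy that vanishes quadratically, with $K^*>0$, at weak disorder. The gap was inferred from the stronger property that $\Delta$ is analytic in $\w^2$, and this property fails. A term of order $\w^{c/\calD}$ has an essential singularity at $\calD=0$, and it is plausible that a truncation at the second cumulant of the disorder misses it.

The GVM~\cite{Chou18} correctly predicts the absence of a gap. Its solution with broken replica symmetry, however, has a self-energy that jumps at zero frequency, which Theorem~1 excludes for every disorder strength. Its $\w^2$ law is excluded at both weak and strong disorder.

Our results concern the disorder-averaged, frequency-integrated conductivity at a fixed cutoff. The exponents we obtain depend on $a$, and we have not taken the limit $a\to0$. In particular, the statements for $\calD\to\infty$ describe pinning at the scale of the cutoff. We have not tried to optimize the constants, and it remains open whether $\ln\nu([0,\w])/\ln\w$ converges to a single exponent.

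\end{document}
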